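# Optimal Convexity Thresholds for Error Rates in the Gaussian Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convexity of the error rates of maximum-likelihood decoding in Gaussian noise is studied for arbitrary constellations and codes. Loyka, Kostina and Gagnon showed that the symbol error rate (SER) in dimension $n$ is convex in the SNR $\gamma$ when $\gamma d_{\min}^2\ge n-2$. We show that $d_{\min}$ can be replaced by the radius of the ball having the same error probability as the decision region. Equivalently, each conditional SER is convex as soon as it is at most $\Pr\{\chi_n^2>n-2\}$, a number that exceeds $1/2$ and is optimal in every dimension. The proof rests on a sharp dimensional refinement of Ehrhard's inequality. Optimal thresholds in signal amplitude and noise power are also found. We then settle the conjecture that capacity-achieving codes have convex error rates above their design SNR. Under the maximal error criterion it is true for the SER and false for pairwise and bit error rates, which need not even be monotone. Both become convex at 16 times the design SNR. Under the average error criterion it is false already for the SER.

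**Index Terms.** Convexity, error rate, BER, pairwise error probability, maximum-likelihood decoding, capacity-achieving codes, Ehrhard's inequality.

## I. Introduction

Error rates appear as objectives and constraints in power allocation, precoding and jamming problems, and their convexity often decides whether these problems are tractable. Coded systems rarely have usable error formulas, so convexity has to be deduced from the geometry of the decision regions.

Azizoglu [2] did this for binary detection. Loyka, Kostina and Gagnon treated arbitrary constellations in [3] and sharpened their thresholds in [1]. They proved that the SER is convex in the SNR when $\gamma d_{\min}^2\ge n-2$. For the pairwise error probability (PEP) and the bit error rate (BER), their condition is $\gamma d_{\min}^2\ge n+\sqrt{2n}$. In related work, Conti et al. [5] proved log-concavity of the SER for grid constellations. Rajan and Tepedelenlioglu [6] wrote the SER as a power of the SNR times a completely monotone function; see also [7].

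The conditions of [1] require every decision region to contain essentially the whole noise sphere. Good codes do not meet this requirement at their design SNR (Section IV). It was nevertheless conjectured in [4] and [1, Conjecture 1] that capacity-achieving codes have convex error rates. To our knowledge, the conjecture has remained open and the thresholds of [1] have not been superseded.

The present paper replaces conditions on the minimum distance by conditions on the error probability. The main contributions are as follows.

- The squared effective radius of a convex decision region, measured in noise units, is concave in the SNR. This gives the optimal convexity threshold in every dimension and contains the high-SNR result of [1] for the maximum-likelihood decoder.
- The optimal thresholds in signal amplitude and noise power are $1/2$ and $Q(\sqrt3)$.
- The PEP and the BER of every code are convex at 16 times any SNR at which its maximal error probability is at most $0.1$.
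- The conjecture is decided for the SER, the PEP and the BER.

Table I compares the conditions. There $P_{\max}$ is the largest conditional SER.

**Table I. Sufficient conditions for convexity.**

| Error rate, variable | Condition in [1] | This paper | Where |
|---|---|---|---|
| SER, SNR | $\gamma d_{\min}^2\ge n-2$ | $P_{\max}\le\Pr\{\chi_n^2>n-2\}$ | Theorem 2 |
| SER, amplitude | $\gamma d_{\min}^2\ge n-1$ | $P_{\max}\le 1/2$ | Theorem 3 |
| SER, noise power | $\gamma d_{\min}^2\ge n+2$ | $P_{\max}\le Q(\sqrt3)$ | Theorem 3 |
| PEP and BER, SNR | $\gamma d_{\min}^2\ge n+\sqrt{2n}$ | $P_{\max}(\gamma/16)\le0.1$ | Theorem 4 |

Our starting point is Ehrhard's inequality [8]. Its use for the distribution of a convex function of a Gaussian vector is well known, see e.g. [15], and Theorem 3 is a short consequence of it. Theorem 2 needs more, because Ehrhard's inequality is blind to the dimension and is strict for balls. We refine its infinitesimal form, which was studied by Kolesnikov and Milman [12]. The method is a maximum principle along the heat flow, in the tradition of Korevaar [11], Borell [9], and Shenfeld and van Handel [10]. The new ingredient is a comparison function built from off-center balls. The closest geometric work we know is that of Livshyts [13], who conjectured a different refinement for symmetric sets and obtained partial results. An Ehrhard-type inequality for Cauchy-type measures was recently proved in [14].

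## II. System Model

The channel is
$$\mathbf r=\mathbf s+\boldsymbol\xi,\qquad \boldsymbol\xi\sim\mathcal N(0,\sigma_0^2I_n),$$
where $\mathbf s$ is one of $M\ge2$ distinct points $s_1,\dots,s_M\in\mathbb R^n$. The SNR is $\gamma=1/\sigma_0^2$ and the signal amplitude is $A=\sqrt\gamma$. Normalizing the constellation only rescales $\gamma$.

The maximum-likelihood (ML) decision region of $s_i$ is its Voronoi region $\Omega_i$, a convex polyhedron. As in [1], $d_{\min,i}$ is the distance from $s_i$ to $\partial\Omega_i$, and $d_{\min}=\min_i d_{\min,i}$.

Let $\mu$ be the standard Gaussian measure on $\mathbb R^n$, with density $\varphi$. Let $\phi$, $\Phi$ and $Q=1-\Phi$ be the scalar Gaussian density, distribution function and tail. Let $\Psi$ be the distribution function of $\chi_n^2$. The conditional SER and the PEP are
$$P_{ei}=1-\mu\big(A(\Omega_i-s_i)\big),\qquad \Pr\{s_i\to s_j\}=\mu\big(A(\Omega_j-s_i)\big).$$
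Each $P_{ei}$ is nonincreasing in $\gamma$. We write $P_{\max}=\max_iP_{ei}$. With priors $\pi_i$, and Hamming distances $h_{ij}$ between the bit labels,
$$P_e=\sum_i\pi_iP_{ei},\qquad \mathrm{BER}=\sum_i\sum_{j\ne i}\frac{\pi_ih_{ij}}{\log_2M}\Pr\{s_i\to s_j\}.$$

Three standard facts will be used. The first is Ehrhard's inequality [8]: for convex sets $K,K'$ and $0<t<1$,
$$\Phi^{-1}\mu\big((1-t)K+tK'\big)\ge(1-t)\Phi^{-1}\mu(K)+t\,\Phi^{-1}\mu(K').\tag{1}$$
Since $\ln\Phi$ is concave and increasing, $\ln\mu$ is concave in the same sense. The other two hold for any measurable set $E$, with barycenter $\bar y$ under $\mu$:
$$\Phi^{-1}\mu(E+y)\ge\Phi^{-1}\mu(E)-|y|,\tag{2}$$
$$\mu(E)\le e^{-|\bar y|^2/2}.\tag{3}$$
Inequality (2) is the Neyman–Pearson lemma. Inequality (3) is Jensen's inequality applied to $e^{\bar y\cdot y}$ on $E$.

## III. Convexity of Symbol Error Rates

We first record the result to be improved.

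**Theorem 1** ([1, Theorem 2], high-SNR part). *The conditional SER $P_{ei}$ of the ML decoder is convex in $\gamma$ when $\gamma d_{\min,i}^2\ge n-2$. In particular, it is always convex if $n\le2$.*

### A. Convexity in SNR

Define the *effective radius* $d_{\mathrm{eff},i}(\gamma)$ by
$$\Psi\big(\gamma d_{\mathrm{eff},i}^2\big)=1-P_{ei}(\gamma).$$
It is the radius of the ball about $s_i$ that has the same error probability as $\Omega_i$. Clearly $d_{\mathrm{eff},i}\ge d_{\min,i}$.

**Theorem 2.** *Let $n\ge2$. For every closed convex set $K\ne\mathbb R^n$ with the origin in its interior,*
$$\gamma\longmapsto\Psi^{-1}\big(\mu(\sqrt\gamma K)\big)\ \text{ is concave on }(0,\infty).\tag{4}$$
*In particular, $\gamma d_{\mathrm{eff},i}^2(\gamma)$ is concave for any constellation or code. The conditional SER $P_{ei}$ is convex in $\gamma$ on the half-line where*
$$\gamma d_{\mathrm{eff},i}^2\ge n-2,\qquad\text{that is,}\qquad P_{ei}\le\varepsilon_n:=\Pr\{\chi_n^2>n-2\}.\tag{5}$$
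*For no $n\ge3$ can $\varepsilon_n$ be replaced by a larger number.*

*Proof.* See Appendices A and B.

For example, $\varepsilon_3\approx0.80$, $\varepsilon_4\approx0.74$ and $\varepsilon_{10}\approx0.63$. The mode of $\chi_n^2$ lies below its median, so $\varepsilon_n>1/2$ for all $n$, and $\varepsilon_n\to1/2$. Theorem 1 follows from (5), because $d_{\mathrm{eff},i}\ge d_{\min,i}$.

**Corollary 2.1.** *For any priors, $P_e$ is convex in $\gamma$ wherever $P_{\max}\le\varepsilon_n$. This holds in particular if*
$$\gamma d_{\min}^2\ge\min\{n-2,\ 2\ln M\}.$$
*If all $P_{ei}$ are equal, as for binary linear codes with antipodal signaling, then $P_e$ is convex wherever $P_e\le1/2$.*

The term $2\ln M$ comes from the union bound $P_{ei}\le\frac M2e^{-\gamma d_{\min}^2/2}$.

Convexity of the decision region is essential. Theorem 1 also holds for star-shaped ("center-convex") regions [1], but Theorem 2 does not. A region of radius $d$ in a fraction $\alpha$ of the directions, and unbounded in the others, has $P_{ei}=\alpha(1-\Psi(\gamma d^2))$. This is not convex for $n\ge3$, however small $\alpha$ is.

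### B. Convexity in Signal Amplitude and Noise Power

In these two variables the optimal thresholds do not depend on the dimension.

**Theorem 3.** *For any constellation or code:*

*(a) $P_{ei}$ is convex in $A$ wherever $P_{ei}\le1/2$;*

*(b) $P_{ei}$ is convex in $\sigma_0^2$ wherever $P_{ei}\le Q(\sqrt3)\approx0.042$.*

*Neither constant can be increased in any dimension $n\ge2$. If $n$ is unrestricted, $1/2$ is also the best constant for the convexity of $P_e$ in $A$ or in $\gamma$, even when all $P_{ei}$ are equal.*

*Proof.* See Appendix C.

The extremal regions differ: a ball for the SNR, an almost flat wedge for the amplitude, and a half-space for the noise power.

## IV. Convexity of BER and Capacity-Achieving Codes

The PEP integrates the noise over a region that does not contain the transmitted point, so the preceding theorems do not apply to it. A dimension-free result still holds, at the price of a fixed SNR margin.

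**Theorem 4.** *Consider ML decoding of any constellation or code, with any priors and bit mapping.*

*(a) If $P_{\max}(\gamma_0)\le1/2$, then all PEPs and the BER are nonincreasing for $\gamma\ge4\gamma_0$.*

*(b) If $P_{\max}(\gamma_0)\le0.1$, then all PEPs and the BER are convex in $\gamma$, in $A$ and in $\sigma_0^2$ throughout the range $\gamma\ge16\gamma_0$.*

*Proof.* See Appendix D.

Now consider codes with equiprobable codewords, $|s_i|^2\le n$ and $n\to\infty$. Such a sequence *achieves capacity at $\gamma_0$* if its rate tends to $\frac12\log_2(1+\gamma_0)$ and its error probability at $\gamma_0$ tends to zero. The error probability may be $P_{\max}$ (the *maximal sense*) or $P_e$ (the *average sense*). Conjecture 1 of [1] asserts that the error rates of such codes are convex on $[\gamma_0,\infty)$. It does not specify the sense, so we treat both.

The minimum-distance conditions cover no such sequence at $\gamma_0$. If $\gamma_0d_{\min}^2\ge n-2$, then Rankin's bound [16] limits the rate to $\max\{0,\frac12\log_2(\gamma_0/2)\}+o(1)$, which is below capacity.

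**Theorem 5.** *Fix $\gamma_0>0$.*

*(a) In every sequence achieving capacity in the maximal sense, all but finitely many codes have a convex SER on $[\gamma_0,\infty)$, and convex PEPs and BER on $[16\gamma_0,\infty)$.*

*(b) There is such a sequence, with bit mappings, in which every code satisfies $\mathrm{BER}(\frac{33}{29}\gamma_0)>\mathrm{BER}(1.1\gamma_0)$.*

*(c) For any $\gamma_0\le\gamma_1<\gamma_2<4\gamma_0$, there is such a sequence in which every code has a PEP that is larger at $\gamma_2$ than at $\gamma_1$.*

*(d) For any $\gamma_1\ge\gamma_0$, there is a sequence achieving capacity in the average sense in which no code has a convex SER on $[\gamma_1,\infty)$.*

*Proof.* See Appendix E.

A bounded convex function on $[\gamma_1,\infty)$ is nonincreasing. Hence (b) and (c) disprove the conjecture for the BER and the PEP, even at SNRs bounded away from $\gamma_0$. Part (c) also shows that the factor 4 in Theorem 4(a) is optimal for the PEP. The bit mappings in (b) are chosen adversarially.

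The failure in (d) is easy to repair. Deleting the codewords with $P_{ei}(\gamma_0)>\sqrt{P_e(\gamma_0)}$ removes a vanishing fraction of the code, after which (a) applies.

## V. Conclusion

The SER of the ML decoder is convex in the SNR as soon as each decision region performs at least as well as a ball at its inflection point. For the conditional SER, this threshold is exact in every dimension, as are the thresholds in amplitude and noise power for $n\ge2$. The conjecture of [1] holds for the SER under the maximal error criterion. It fails for the PEP and the BER, which are nevertheless convex beyond a universal margin.

We have not determined the least such margin. As a factor in SNR, it lies between $4$ and $16$ for the PEP, and between $1.1$ and $16$ for the BER.

## VI. Appendix

### A. A Comparison Function from Off-Center Balls

To a set $E$ with $0<\mu(E)<1$ we attach
$$v=\mu(E),\qquad w=\Phi^{-1}(v),\qquad U=\int_E(n-|y|^2)\,d\mu=\frac{d}{dt}\mu(tE)\Big|_{t=1}.$$
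A half-space has $U=w\phi(w)$. Let $U_0(v)$ be the value of $U$ for the centered ball of measure $v$. Every essentially different set of measure $v$ has $U<U_0(v)$.

Take the ball of radius $r$ and center $ce_1$, $c>0$, with outer normal $\nu$. Put
$$a=\int\varphi,\qquad b=-\int\nu_1\varphi,$$
the integrals being over its boundary. Then $0<b<a$, $v_r=a$, $v_c=-b$ and $U=ra-cb$. Define
$$V=ra+cb,\quad N=n-1-r^2+c^2,\quad\lambda=1/V,\quad C=N\lambda,\quad k=C-\lambda .$$
(The numbers $V$ and $NV$ are the first two derivatives of the measure when the ball is dilated about $2ce_1$.) Also set
$$u=\frac U{\phi(w)}-w,\qquad \hat V=\frac V{\phi(w)},\qquad\beta=-w-\phi(w)C .$$

**Lemma 1.** *The map $(r,c)\mapsto(v,U)$ is a diffeomorphism from $(0,\infty)^2$ onto*
$$\mathcal D=\{0<v<1,\ w\phi(w)<U<U_0(v)\}.$$
*Regarded as functions on $\mathcal D$, the quantities above satisfy the following.*

*(i) $C_U=-\lambda^2$, $\lambda_U>0$ and $|U|<V$.*

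*(ii) $0<\beta\le u/\hat V^2$. Moreover, $\hat V$ is bounded away from zero when $u$ is bounded, and $\hat V\to\infty$ uniformly as $u\to0$.*

*(iii) Every set $E$ with parameters $(v,U)$ has $|\int_Ey\,d\mu|\le b$.*

*(iv) For $p,q\in\mathbb R^n$ with $|p|\le b$,*
$$H(p,q):=(C_{vv}+4kC_v+2k^2C)|p|^2+(2C_{vU}+4kC_U)\,p\cdot q+C_{UU}|q|^2\le4\lambda(1-\lambda U).$$

*Proof.* Differentiation gives
$$a_r=\Big(\frac{n-1}r-r\Big)a+cb,\qquad a_c=-b_r=rb-ca,\qquad b_c=U-\frac{n-1}c\,b .\tag{6}$$
The last formula says that the Laplacian of $v$ with respect to the center equals $-U$. It follows that
$$V_r=(1+N)a,\qquad V_c=(1-N)b.$$

The vector field $X=b\,\partial_r+a\,\partial_c$ is tangent to the level curves of $v$. By (6),
$$XV=2ab,\qquad XU=-2J,\qquad XC=2J/V^2,$$
where $J=rc(a^2-b^2)-(n-1)ab$. Direct differentiation also gives $b_c=-cb+r\int\nu_1^2\varphi$. Comparing this with (6), and using the Cauchy–Schwarz inequality, we find
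$$J=rc\Big(a\int\nu_1^2\varphi-b^2\Big)>0.$$

Thus, along a level curve, $U$ strictly decreases in $c$ from $U_0(v)$, while $V$ increases. As $c\to\infty$ the balls tend to a half-space. Hence
$$r-c\to w,\qquad U\to w\phi(w),\qquad b\to\phi(w),\qquad b/a\to1.$$
So $V\sim(r+c)\phi(w)$ and $C\to-w/\phi(w)$. This proves the first assertion and (i).

(ii) By (i) and the last limit,
$$0<-\frac w{\phi(w)}-C=\int_{w\phi(w)}^U\lambda(v,U')^2\,dU'\le\frac{U-w\phi(w)}{V^2},$$
which is the bound on $\beta$. The inequality $\hat V>|w+u|$ gives the remaining claims for large $|w|$. For $w$ in a compact interval, $\hat V$ and $u$ are positive and continuous in $(w,c)$, including at $c=0$. Therefore $u\to0$ forces $c\to\infty$. Since $\hat V$ increases to infinity with $c$, the claims follow by compactness.

(iii) Rotate $E$ so that $\int_Ey\,d\mu$ is a nonnegative multiple of $e_1$. Let $B$ be the ball with the same $(v,U)$, so that $\int_By\,d\mu=be_1$. Then
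$$0\le\int(1_B-1_E)\big(r^2-|y-ce_1|^2\big)\,d\mu=2c\Big(b-\Big|\int_Ey\,d\mu\Big|\Big).$$

(iv) Let $Y=-b^{-1}\partial_c$, taken at fixed $r$, and let $s=c/b$. Then $Yv=1$, $YN=-2s$ and $YV=N-1$. Together with (6), this gives
$$Y\lambda=-k\lambda,\qquad YC=-2s\lambda-kC,\qquad Yk=-2s\lambda-k^2,$$
$$Ys=\frac{sU-n}{b^2},\qquad YU=N-1+2(sU-n+2).$$

By (i), $H$ is strictly concave in $q$, with gradient $-4\lambda[(\lambda_v+k\lambda)p+\lambda_Uq]$. Since $\lambda_v+\lambda_UYU=Y\lambda=-k\lambda$, this gradient vanishes at $q=(YU)p$. By the chain rule, the maximum of $H$ over $q$ is therefore $T|p|^2$, where
$$T=Y^2C+\lambda^2Y^2U+4k\,YC+2k^2C .$$
The formulas above give
$$Y^2C=-2\lambda Ys+4sk\lambda+2s\lambda C+2k^2C,\qquad Y^2U=-2s+2U\,Ys+2s\,YU.$$
Using $1-\lambda U=2\lambda cb$, we obtain
$$\begin{aligned}T&=-2\lambda(1-\lambda U)Ys+2s\lambda(\lambda YU-k)\\&=-4\lambda^2s(sU-n)+4\lambda^2s(sU-n+2)=8\lambda^2s.\end{aligned}$$
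Hence $H\le8\lambda^2sb^2=4\lambda(1-\lambda U)$. ∎

### B. Proof of Theorem 2

Let $K=K_0+r_0B^n$, where $K_0$ is a polytope with nonempty interior, $B^n$ is the unit ball and $r_0>0$. For $z=(x,A)\in\mathbb R^n\times(0,\infty)$, let $v(z)$, $w(z)$ and $U(z)$ be the parameters of the set $AK-x$. These functions are smooth. By (1), $w$ is concave in $z$.

The operators $\nabla$ and $\Delta$ act on $x$, and $|\nabla w|\le1$ by (2). A subscript $\zeta\in\mathbb R^{n+1}$ denotes a directional derivative. Put
$$D=A\partial_A+x\cdot\nabla,\qquad L=D+\Delta.$$
Then $U=Dv=-\Delta v$, and so
$$Lv=0,\qquad Lv_\zeta=-v_\zeta,\qquad Lv_{\zeta\zeta}=-2v_{\zeta\zeta},\qquad LU=-2U.\tag{7}$$

Ehrhard's inequality says that $v_{\zeta\zeta}\le-\frac{w}{\phi(w)}v_\zeta^2$. The next lemma is the refinement we need.

**Lemma 2.** *For $A\ge1$ and all $x,\zeta$, we have $(v,U)\in\mathcal D$ and*
$$v_{\zeta\zeta}\le C(v,U)\,v_\zeta^2 .$$

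*Proof.* Implied constants depend only on $K$, and all estimates are uniform in $x$.

*Step 1: an a priori estimate.* Let $\delta(z)$ be the signed distance from $x$ to $\partial(AK)$, positive inside. It is homogeneous of degree one in $z$. Comparison with a supporting half-space gives $w<\delta$.

The set $AK$ contains a ball of some radius $R\ge Ar_0$ whose center is at distance $R-\delta$ from $x$. Indeed, if $\delta\ge Ar_0$, center it at $x$. Otherwise, take $R=Ar_0$ and center it at the point of $AK_0$ nearest to $x$. By (2),
$$\delta-w\le R-\Phi^{-1}\mu(RB^n).$$
The right side is $O(R^{-1}\ln R)$ as $R\to\infty$. Hence $0<\delta-w=O(A^{-1/2})$ for $A\ge1/2$.

The function $t\mapsto w(tz)-t\delta(z)$ is concave and negative, and tends to zero as $t\to\infty$. Its derivative at $t=1$ is $Dw-\delta$, which therefore lies between $0$ and $2[\delta(z/2)-w(z/2)]$. Since $u=Dw-w$,
$$0<u=O(A^{-1/2})\qquad(A\ge1).\tag{8}$$
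The set $K$ is not a ball, so $U<U_0(v)$ and $(v,U)\in\mathcal D$.

By Lemma 1(ii), the quantities $\beta$, $1/\hat V$ and
$$\eta:=\beta+1/\hat V$$
are bounded for $A\ge1$, and tend to zero as $A\to\infty$.

*Step 2: nondegeneracy.* We claim that $v_{\zeta\zeta}<0$ at any point where $v_\zeta=0$, provided $\zeta\ne0$.

The function $G=\ln v$ is concave and satisfies $LG+|\nabla G|^2=0$. Hence $S=-G_{\zeta\zeta}\ge0$ satisfies
$$LS+2\nabla G\cdot\nabla S+2S=2|\nabla G_\zeta|^2\le2|\Delta G|\,S.\tag{9}$$
The last inequality is the Cauchy–Schwarz inequality for the Hessian of $-G$. With $-\ln A$ as time, (9) is a linear parabolic inequality with locally bounded coefficients.

Suppose that $v_\zeta=S=0$ at some point. By the strong maximum principle [18], a nonnegative supersolution that vanishes at an interior point vanishes on that whole time slice. By (9), $\nabla G_\zeta=0$ on the slice, so $v_\zeta=0$ there. Since $\int v\,dx=A^n\operatorname{vol}K$, the $A$-component of $\zeta$ must be zero. Then $v$ is constant along lines in the slice. This contradicts $v\to0$ as $|x|\to\infty$, and proves the claim.

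The function $w$ is concave and unbounded above, so $v$ has no critical point. It follows that
$$\Gamma(z)=\max\{v_{\zeta\zeta}:v_\zeta=1\}$$
is attained and continuous. We must show that $\Gamma\le C$. Ehrhard's inequality gives $\Gamma-C\le\beta/\phi(w)$.

*Step 3: a touching point.* Let
$$\omega_0=e^{\Lambda/\sqrt A}\,\frac{w^2+2}{\phi(w)},$$
where $\Lambda>0$ will be chosen at the end. Then $(\Gamma-C)/\omega_0\le\beta/(w^2+2)$. This bound tends to zero as $z\to\infty$ in $\{A\ge1\}$, because $\beta\to0$ as $A\to\infty$, and $w\to-\infty$ as $|x|\to\infty$ with $A$ bounded.

Suppose the lemma is false. Then $(\Gamma-C)/\omega_0$ attains a maximum $\epsilon>0$ at some $z=(x,A)$. Put $\omega=\epsilon\omega_0$ and $\tilde C=C+\omega$. The function
$$\Theta(z',\zeta')=v_{\zeta'\zeta'}(z')-\tilde C(z')\,v_{\zeta'}(z')^2$$
is nonpositive for $A'\ge1$. It vanishes at $(z,\zeta)$ for some $\zeta$ with $v_\zeta(z)=1$.

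Stationarity in $\zeta'$ gives $v_{\zeta\zeta'}=\tilde Cv_{\zeta'}$ at $z$, for every $\zeta'$. Together with (7), this yields at $z$
$$v_{\zeta\zeta}=\tilde C,\qquad\nabla v_\zeta=\tilde C\nabla v,\qquad\Delta v_\zeta=-1-Dv_\zeta=-1-\tilde CU.\tag{10}$$

For a real constant $\ell$, consider
$$\vartheta(z')=\Theta\big(z',\,\zeta-\ell(x'-x,0)\big).$$
It has a maximum over $\{A'\ge1\}$ at $z$, so $L\vartheta(z)\le0$.

We now compute $L\vartheta(z)$ from (7) and (10). With the direction $\zeta$ frozen, we get
$$-L\tilde C-4\tilde C\,\nabla\tilde C\cdot\nabla v-2\tilde C^3|\nabla v|^2 .$$
The variation of the direction adds
$$-4\ell\operatorname{div}(\nabla v_\zeta-\tilde Cv_\zeta\nabla v)+2\ell^2(\Delta v-\tilde C|\nabla v|^2),$$
which equals
$$4\ell\big(1+\nabla\tilde C\cdot\nabla v+\tilde C^2|\nabla v|^2\big)-2\ell^2\big(U+\tilde C|\nabla v|^2\big).$$
Therefore, at $z$,
$$0\le L\tilde C+4(\tilde C-\ell)\nabla\tilde C\cdot\nabla v+2\tilde C(\tilde C-\ell)^2|\nabla v|^2-4\ell+2\ell^2U.\tag{11}$$

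*Step 4: the contradiction.* Choose $\ell=\lambda+\omega$, evaluated at $z$, so that $\tilde C-\ell=k$. By (7) and Lemma 1(i), the terms of (11) that do not contain $\omega$ sum to
$$H(\nabla v,\nabla U)-4\lambda(1-\lambda U).$$
This is nonpositive by Lemma 1(iii) and (iv), because $|\nabla v|=|\int_{AK-x}y\,d\mu|\le b$. Hence
$$0\le L\omega+4k\nabla\omega\cdot\nabla v+2k^2\omega|\nabla v|^2-4\omega(1-\lambda U)+2\omega^2U.\tag{12}$$

Write $\omega=\epsilon e^{\Lambda/\sqrt A}\psi(v)$, where $\psi=\chi(w)/\phi(w)$ and $\chi=w^2+2$. Since $k\phi(w)=-w-\eta$,
$$\psi''+4k\psi'+2k^2\psi=\frac{\chi''-(w+4\eta)\chi'+(1+2\eta^2)\chi}{\phi(w)^3}.$$
Dividing (12) by $\omega$ and using $Lv=0$, we obtain
$$\frac{\Lambda}{2\sqrt A}\le\Big[\Big(\frac{4-w^2-8\eta w}{w^2+2}+2\eta^2\Big)|\nabla w|^2-4(1-\lambda U)\Big]+2\omega U.\tag{13}$$

At $z$ we have $\omega=\Gamma-C\le\beta/\phi(w)$. Thus
$$2\omega U\le2\beta\hat V\le2u/\hat V=O(A^{-1/2}).$$
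The square bracket in (13) is bounded above for $A\ge1$. It is also nonpositive for all large $A$, for the following reasons.

- If $|w|\ge3$, the coefficient of $|\nabla w|^2$ is at most $-5/11+o(1)$, and $\lambda U<1$.
- If $|w|\le3$, this coefficient is at most $2+o(1)$, while $|\nabla w|\le1$ and $\lambda U=(w+u)/\hat V\to0$.

So the right side of (13) is at most a constant times $A^{-1/2}$, and the constant depends neither on $\Lambda$ nor on $\epsilon$. A large enough $\Lambda$ gives a contradiction. ∎

*Proof of (4).* Suppose first that $K$ is as above and has the origin in its interior. Let $F(A)=\mu(AK)$. Lemma 2 at $z=(0,1)$, in the direction of $A$, gives $F''(1)\le CU^2$, where $U=F'(1)>0$. For $f(\gamma)=F(\sqrt\gamma)$ this reads
$$f''(1)\le(C-1/U)\,f'(1)^2 .$$

For $U>0$ we have $\partial_U(C-1/U)=U^{-2}-V^{-2}>0$. So $C-1/U$ is at most its value for the centered ball of the same measure. If that ball has radius $r$, then $V=U_0=2r^2\Psi'(r^2)$, and the value is
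$$\frac{n-2-r^2}{2r^2\Psi'(r^2)}=\frac{\Psi''(r^2)}{\Psi'(r^2)^2}.$$
This is precisely the inequality $(\Psi^{-1}\circ f)''(1)\le0$. Applying it to all dilates of $K$ proves (4) for $K$. A general convex set is a limit of such bodies, and concavity passes to pointwise limits.

*Proof of the remaining assertions.* The function $\Psi$ is increasing and concave on $[n-2,\infty)$. Hence (4) implies that $P_{ei}$ is convex under (5).

For optimality, let $s_i=0$ and let the other points form an increasingly fine net of the sphere of radius 2. Then $P_{ei}(\gamma)\to1-\Psi(\gamma)$, which is strictly concave for $\gamma<n-2$. A pointwise limit of convex functions is convex, so no threshold above $\varepsilon_n$ is valid. ∎

### C. Proof of Theorem 3

Write $P=P_{ei}=Q(g(A))$ and $d=d_{\min,i}$. By (1), $g$ is concave. The set $\Omega_i-s_i$ contains the centered ball of radius $d$ and lies in a half-space at distance $d$. Thus $g(A)\le Ad$ and $g(A)/A\to d$. By concavity $g'\ge d$, so $Ag'\ge g$. Moreover,
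$$P'=-\phi(g)g',\qquad P''=\phi(g)(gg'^2-g'').$$
Part (a) follows, since $g\ge0$ there. The second derivative in $\sigma_0^2=A^{-2}$ has the sign of
$$AP''+3P'\ge\phi(g)g'\,(Agg'-3).$$
This is nonnegative when $g\ge\sqrt3$, which proves (b).

For two points, $P=Q(d/\sigma_0)$ is strictly concave in $\sigma_0^2$ when $d/\sigma_0<\sqrt3$. So (b) is optimal.

For (a), let $W$ be the planar wedge with apex $0$, axis $e_1$ and half-angle $\alpha<\pi/2$. The set $(W-e_1)\times\mathbb R^{n-2}$ is a Voronoi region of a three-point constellation. For this region,
$$P(0^+)=1-\frac\alpha\pi,\qquad P''(0^+)=-\int_W(y_1^2-1)\,d\mu=-\frac{\sin2\alpha}{2\pi}<0 .$$
Now let $\alpha\to\pi/2$.

Finally, take $M$ orthonormal signals and put $\tau=\sqrt{2\ln M}$. The maximum of $M-1$ independent standard Gaussians is $\tau+o(1)$ in probability. Hence $P_e\to Q(t)$, both at $A=\tau+t$ and at $\gamma=\tau^2+2\tau t$. The limit is strictly concave for $t<0$, which proves the last assertion. ∎

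### D. Proof of Theorem 4

It suffices to treat one PEP. Put $s_i$ at the origin and let $K=\Omega_j$.

*(a)* The function $F(A)=\mu(AK)$ is log-concave. With $A_0=\sqrt{\gamma_0}$, inequality (2) gives $F(A_0)\ge Q(A_0|s_j|)$. The bisector of $s_i$ and $s_j$ gives $F(2A_0)\le Q(A_0|s_j|)$. Thus $F(2A_0)\le F(A_0)$, and log-concavity makes $F$ nonincreasing on $[2A_0,\infty)$.

*(b)* Fix $\gamma\ge16\gamma_0$ and rescale so that the noise at this SNR is standard. Let $F(t)=\mu(tK)$. We show that
$$F'(1)<0,\qquad F''(1)+3F'(1)>0.$$
These inequalities give convexity in all three variables.

*Step 1: a packing bound.* Every set $\frac14(\Omega_k-s_k)$ has measure at least $0.9=\Phi(q)$, where $q>1.28$. In particular, distinct points are at distance at least $8q$. The bound $Q(t)\ge\phi(t)/(2t)$ for $t\ge1$ implies that $Q(r-q)\ge e^{-r^2/2}$ for $r\ge2q$. So (2) gives
$$\mu\big(y+\tfrac14(\Omega_k-s_k)\big)\ge e^{-|y|^2/2}\qquad(|y|\ge2q).\tag{14}$$
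Take $y=s_k/4$ for $k\ne i$. The sets $\frac14\Omega_k$ have disjoint interiors, and $\mu(\frac14\Omega_i)\ge0.9$. Therefore
$$\sum_ke^{-|s_k|^2/32}\le1.1.\tag{15}$$

*Step 2: derivatives.* Let $F(1)=e^{-E}$. Let $\bar x$ be the Gaussian barycenter of $K$, and let $\rho=|\bar x|$. Since $\bar x\in\Omega_j$, we have $|s_j-\bar x|\le\rho$. Hence $\rho\ge|s_j|/2\ge4q>5$.

Let $S_k$ be the facet of $K$ shared with $\Omega_k$, and let $x_k$ be its Gaussian barycenter. Let $c_k$ be the distance from $\bar x$ to the hyperplane of $S_k$. Put
$$m_k=e^{E}c_k\int_{S_k}\varphi,\qquad W=\sum_km_k.$$
Split the dilation into a translation along $\bar x$ and a dilation about $\bar x$. The divergence theorem gives
$$F'(t)=-\int_{tK}\bar x\cdot y\,d\mu+\sum_kc_k\int_{tS_k}\varphi .$$
In particular, $e^EF'(1)=W-\rho^2$.

By the same splitting, the derivative of the first term at $t=1$ is
$$\int_K\big((\bar x\cdot y)^2-\rho^2\big)\,d\mu-e^{-E}\sum_km_k\,\bar x\cdot x_k.$$
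For $t\ge1$, convexity gives $tS_k\supset S_k+(t-1)x_k$. So the derivative of $\int_{tS_k}\varphi$ at $t=1$ is at least $-|x_k|^2\int_{S_k}\varphi$. Using $\bar x\cdot x_k\le(\rho^2+|x_k|^2)/2$, we obtain
$$e^EF''(1)\ge\rho^4-\rho^2-\tfrac12\rho^2W-\tfrac32\sum_km_k|x_k|^2.\tag{16}$$

*Step 3: a bound on $W$.* The function $(y,t)\mapsto\ln\mu(y+t(K-\bar x))$ is concave. At $(\bar x,1)$ its value is $-E$ and its gradient is $(-\bar x,W)$.

At $y=\bar x-\frac14(s_j-\bar x)$ and $t=\frac14$, the set in question is $\bar x+\frac14(K-s_j)$. By (14) and the tangent-plane inequality,
$$-\tfrac12\rho^2\le-E+\tfrac14\bar x\cdot(s_j-\bar x)-\tfrac34W\le-E+\tfrac14\rho^2-\tfrac34W.$$
Also $E\ge\rho^2/2$ by (3). Hence
$$E\le\tfrac34(\rho^2-W),\qquad0\le W\le\rho^2/3.\tag{17}$$
In particular, $F'(1)<0$.

*Step 4: distant facets.* Applying (3) within the hyperplane of $S_k$ gives
$$\int_{S_k}\varphi\le(2\pi)^{-1/2}e^{-|x_k|^2/2}.$$
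Since $x_k\in\Omega_k$, we have $|s_k|\le2|x_k|$.

Put $t_k=|x_k|^2-2(\rho^2-W)$ and suppose that $t_k>0$. Then $c_k\le|x_k|+\rho\le2.42\rho+\sqrt{t_k}$. By (17),
$$\begin{aligned}m_kt_k&\le(2\pi)^{-1/2}\big(2.42\rho+\sqrt{t_k}\big)\,t_k\,e^{-3t_k/8}\,e^{-|s_k|^2/32}\\&\le(2\pi)^{-1/2}(2.42\rho+2)\,e^{-|s_k|^2/32}.\end{aligned}$$
Summing with (15), we get
$$\sum_km_k|x_k|^2\le2(\rho^2-W)W+2\rho.$$
Thus (16) yields
$$e^E\big(F''(1)+3F'(1)\big)\ge\rho^4-\rho^2-\tfrac12\rho^2W-3(W+1)(\rho^2-W)-3\rho .$$
The right side decreases in $W$ on $[0,\rho^2/3]$. At the right endpoint it equals $\rho^4/6-3\rho^2-3\rho$, which is positive for $\rho>5$. ∎

### E. Proof of Theorem 5

Part (a) follows from Corollary 2.1 and Theorem 4.

*Reduction to finite constellations.* Let $\mathcal C_\nu$ be codes with $2^{k_\nu}$ words that achieve capacity at $\gamma_0$ in the maximal sense. Let $\mathcal G$ be any fixed finite constellation. Form $\mathcal C_\nu\times\mathcal G$, and append enough zero coordinates to meet the power constraint.

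The ML decoder treats the two factors separately. As $\nu\to\infty$, the rate tends to capacity. At each $\gamma\ge\gamma_0$, the maximal and average error probabilities tend to those of $\mathcal G$. Likewise, the PEP from $(c,g)$ to $(c,g')$ tends to $\Pr\{g\to g'\}$.

Suppose further that $|\mathcal G|$ is a power of two, and let $f:\mathcal G\to\{0,1\}$. Label $(c,g)$ by concatenating the labels of $c$ and $g$, and complement the first $k_\nu$ bits when $f(g)=1$. The BER then tends to $\Pr\{f(\hat g)\ne f(g)\}$, where $\hat g$ is the decision on $g$.

Strict inequalities among finitely many such values persist for large $\nu$. By a diagonal argument, it is therefore enough to construct constellations $\mathcal G$ that have the stated behavior and arbitrarily small error probability at the design SNR. Their dimension and energy are unrestricted, and they may be rescaled.

*(d)* By Appendix C, a large orthogonal constellation violates convexity of the SER at some three SNR values. Scale it so that these values exceed $\gamma_1$. Add many points, far from it and from each other. As they recede, the SER tends to a positive multiple of the original one. This multiple can be made arbitrarily small by adding enough points.

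*(c)* Let the design noise variance be 1. Put $\tau=\sqrt{2\ln N}$ and fix $\theta>3/2$. In $\mathbb R^{N+1}$, take the points
$$s_\pm=\pm\tfrac{\sqrt3}2\tau e_0,\qquad s_k=\theta\tau e_k\quad(1\le k\le N).$$
The decision region of $s_+$ is given by
$$y_0\ge0,\qquad\tfrac{\sqrt3}2y_0\ge\theta\max_{k\ge1}y_k-\tfrac12\big(\theta^2-\tfrac34\big)\tau.\tag{18}$$

The maximum of $N$ independent standard Gaussians is $(1+o(1))\tau$ in probability. For fixed $\epsilon>0$, it is below $(1-\epsilon)\tau$ with probability at most $\exp(-NQ((1-\epsilon)\tau))$, which is smaller than any power of $N$.

At unit variance, the points $s_\pm$ are decoded reliably as $N\to\infty$, because $\theta^2-2\theta+\frac34>0$. The points $s_k$ are decoded reliably because $\theta>1$.

Now send $s_-$ with noise standard deviation $\sigma>(\theta^2-\frac34)/(2\theta)$. The second constraint in (18) is then the binding one, and
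$$-\ln\Pr\{s_-\to s_+\}\sim\frac23\tau^2\Big(\theta-\frac{\theta^2-9/4}{2\sigma}\Big)^2 .$$
The quantity in parentheses is positive, and it strictly decreases when $\sigma$ decreases. As $\theta\downarrow3/2$, the lower limit on $\sigma$ tends to $1/2$. Thus any $\gamma_1<\gamma_2$ in $[\gamma_0,4\gamma_0)$ can be accommodated.

*(b)* We use the noise variances $0.99$ (design), $0.9$ and $0.87$. They correspond to $\gamma_0$, $1.1\gamma_0$ and $\frac{33}{29}\gamma_0$.

Let $m$ be large, and put
$$\alpha=10^{-3},\qquad M_0=\lceil e^{0.8m}\rceil,\qquad N=\lceil e^{3\alpha m/8}\rceil.$$
In $\mathbb R^m\times\mathbb R^N$, take the following points:

- the origin;
- $M_0$ *outer* points $(u,0)$, with $|u|=2\sqrt m$;
- $N$ *inner* points $(z_k,\sqrt{2\alpha m}\,e_k)$, with $|z_k|=\sqrt{\alpha m}$.

All directions of the vectors $u$ and $z_k$ are independent and uniform. A uniform unit vector $\theta\in\mathbb R^m$ satisfies $\Pr\{\theta_1\ge c\}=(1-c^2)^{m/2}e^{o(m)}$ for fixed $0<c<1$, and $\mathbb Ee^{t\theta_1}\le e^{t^2/(2m)}$.

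Let $(X,X')$ be the received vector. The origin beats the outer point $u$ when $u\cdot X<2m$. It beats the inner point $k$ when
$$T_k:=z_k\cdot X+\sqrt{2\alpha m}\,X_k'<\tfrac32\alpha m .$$
If an outer point is sent, the $T_k$ are independent given $X$, over the randomness of the inner points and the noise.

*Variance 0.99.* The origin and the inner points have pairwise squared distances at least $3\alpha m$. The union bound for errors among them is $Ne^{-3\alpha m/7.92}\to0$. When one of them is sent, $|X|^2<m$ with probability tending to one. In that case the origin beats every outer point. So these $N+1$ points are uniformly reliable.

When an outer point is sent, confusion with these $N+1$ points is negligible by the union bound, since they are at distance at least $1.9\sqrt m$. The mean probability of confusion with another outer point tends to zero by Shannon's theorem for random spherical codes [17], because $0.8<\frac12\ln(1+4/0.99)$.

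*Variance 0.9.* Send an outer point. The Chernoff bound gives
$$\Pr\{|X|^2\le1.21m\}\le e^{\frac23(1.21)m}\,\mathbb Ee^{-\frac23|X|^2}=e^{\frac23(1.21)m}\,2.2^{-m/2}e^{-40m/33}\le e^{-0.799m}.$$

Suppose instead that $|X|\ge1.1\sqrt m$. Then $T_k\ge\frac32\alpha m$ whenever $z_k$ has cosine at least $0.55\sqrt\alpha$ with $X$ and $\sqrt{2\alpha m}\,X_k'\ge0.895\alpha m$. This event has probability at least
$$\exp\{-(0.1513+0.2226)\alpha m-o(m)\}\ge e^{-0.374\alpha m}.$$
So the origin beats all inner points with probability at most $\exp(-e^{0.001\alpha m})$.

By Markov's inequality, the following holds with probability tending to one over the construction. The sum, over all outer points, of the probabilities that the origin beats all inner points is at most $1+M_0e^{-0.799m}$.

*Variance 0.87.* Send the outer point $u$. Let $\mathcal E$ be the event that the component of $X$ along $u$ lies in $[0.9\sqrt m-1,\,0.9\sqrt m]$, and that the orthogonal part of $X$ has squared norm at most $0.44m$. Then
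$$-\frac1m\ln\Pr\{\mathcal E\}\to\frac{1.21}{1.74}+\frac12\Big(\frac{44}{87}-1-\ln\frac{44}{87}\Big)<0.7895 .$$
On $\mathcal E$ we have $|X|^2\le1.25m$, and the origin beats $u$.

Given $\mathcal E$, some other outer point beats the origin with probability at most $M_05^{-m/2}e^{o(m)}\to0$. Each $T_k$ is sub-Gaussian with variance parameter $(1.25+1.74)\alpha m$. So some inner point beats the origin with probability at most
$$N\exp\Big(-\frac{9\alpha m}{8\cdot2.99}\Big)\to0.$$

*Selection.* Fix $\epsilon>0$. Call an outer point *good* if both of the following hold:

- its error probability at variance $0.99$ is at most $\epsilon$;
- at variance $0.87$, given $\mathcal E$, it is decoded as the origin with probability at least $1/2$.

For large $m$, some realization has at least $M_0/2$ good points and also satisfies the bound obtained at variance $0.9$. Keep between $M_0/5$ and $M_0/2$ good points, so that $|\mathcal G|$ is a power of two, and delete the other outer points. Deletion only enlarges the remaining decision regions. Thus $P_{\max}\le\epsilon$ at the design SNR.

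Let $f$ be the indicator of the origin. Then
$$|\mathcal G|\Pr\{f(\hat g)\ne f(g)\}=P_{e0}+\sum_{g\ne0}\Pr\{g\to0\}.$$
At variance $0.9$, the inner points contribute at most 1 by the union bound. The total is therefore at most $3+M_0e^{-0.799m}=O(e^{0.001m})$. At variance $0.87$, the total is at least $\frac1{10}M_0e^{-0.7895m}\ge e^{0.01m}$. The second value is the larger one for large $m$, and the reduction above completes the proof. ∎
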